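\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{yud}{Yudovich's Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stability of semistable planar Euler flows]{A short proof of the nonlinear stability of semistable planar Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Wang proved that a steady planar Euler flow is nonlinearly stable in the $L^p$ norm of the vorticity when its stream function is a semistable solution of $-\Delta\psi=g(\psi)$ with $g$ nondecreasing. We give a short proof of this theorem. By keeping the remainder in Young's inequality, we bound the residual $\omega-g(\psi)$ of a rearranged vorticity in terms of its energy deficit. Positivity of the Green function shows that this residual in turn bounds the distance to the steady state. The proof uses neither Lagrange multipliers nor eigenfunctions, and it yields a rate of stability.
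\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{2D Euler equation}
Let $D\subset\mathbb R^2$ be a smooth, bounded, simply connected domain. We write $\|\cdot\|_p$ for the norm of $L^p(D)$ and $\mathcal G$ for the inverse of the Dirichlet Laplacian $-\Delta$ in $D$. The vorticity $\omega$ of an ideal fluid confined to $D$ obeys
\begin{equation}\label{euler}
\partial_t\omega+\nabla^\perp\mathcal G\omega\cdot\nabla\omega=0,\qquad \nabla^\perp=(\partial_2,-\partial_1).
\end{equation}
Its stream function is $\psi=\mathcal G\omega$, and its kinetic energy is
\[
E(\omega)=\frac12\int_D\omega\,\mathcal G\omega\,dx=\frac12\int_D|\nabla\psi|^2dx .
\]
The only dynamical fact we need is the following; see \cite{Y}, \cite[Chapter 2]{MP} and \cite{B}.

\begin{yud}
Each $\omega_0\in L^\infty(D)$ is the initial value of exactly one bounded weak solution $\omega(t)$, $t\ge0$, of \eqref{euler}. This solution satisfies $E(\omega(t))=E(\omega_0)$ and $\omega(t)=\omega_0\circ Y_t$. Here $Y_t$, the inverse of the flow map, is an area-preserving homeomorphism of $D$, $Y_0$ is the identity, and $Y_t(x)$ is continuous in $t$.
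\end{yud}

\subsection{Nonlinear stability and Burton's criterion}
A steady solution $\bar\omega\in L^\infty(D)$ is \emph{nonlinearly stable in $L^p$} if $\sup_{t\ge0}\|\omega(t)-\bar\omega\|_p\to0$ as $\|\omega_0-\bar\omega\|_p\to0$, with $\omega_0$ ranging over $L^\infty(D)$.

Let $\mathcal R_{\bar\omega}$ be the set of rearrangements of $\bar\omega$, that is, of functions on $D$ with the same distribution function as $\bar\omega$. We call $\bar\omega$ an \emph{isolated local maximizer} of $E$ on $\mathcal R_{\bar\omega}$ if $E(\omega)<E(\bar\omega)$ for every $\omega\in\mathcal R_{\bar\omega}\setminus\{\bar\omega\}$ sufficiently close to $\bar\omega$ in $L^1(D)$. Burton \cite{B} proved that such maximizers are nonlinearly stable in $L^p$. We shall not have to invoke this criterion, since in our situation its conclusion can be checked in a few lines.

\subsection{Semistable solutions}
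We consider steady solutions of the form
\begin{equation}\label{steady}
\bar\omega=g(\bar\psi),\qquad \bar\psi=\mathcal G\bar\omega,
\end{equation}
where $g\in C^1[m,M]$, $m=\min_{\bar D}\bar\psi$ and $M=\max_{\bar D}\bar\psi$. Put $V=g'(\bar\psi)$. The solution $\bar\psi$ is \emph{semistable} if $-\Delta-V$ is nonnegative on $H^1_0(D)$. In terms of the vorticity, this reads
\begin{equation}\label{semi}
\int_DV(\mathcal G\phi)^2dx\le\int_D\phi\,\mathcal G\phi\,dx\qquad\text{for all }\phi\in L^2(D).
\end{equation}

\subsection{Main result}

\begin{theorem}\label{main}
Let $\bar\omega\in L^\infty(D)$ satisfy \eqref{steady} and \eqref{semi}, with $g\in C^1[m,M]$ nondecreasing.
\begin{itemize}
\item[(i)] $\bar\omega$ is an isolated local maximizer of $E$ on $\mathcal R_{\bar\omega}$. More precisely, there are $c,r>0$ such that
\begin{equation}\label{growth}
E(\bar\omega)-E(\omega)\ge c\|\omega-\bar\omega\|_2^2\qquad\text{if }\omega\in\mathcal R_{\bar\omega}\text{ and }\|\omega-\bar\omega\|_2\le r.
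\end{equation}
\item[(ii)] $\bar\omega$ is nonlinearly stable in $L^p$ for each $p\in(1,\infty)$. More precisely, there are $C,\delta_0>0$ such that, if $\omega_0\in L^\infty(D)$ and $\delta:=\|\omega_0-\bar\omega\|_p\le\delta_0$, then
\begin{equation}\label{rate}
\|\omega(t)-\bar\omega\|_p\le C\delta^{1/\max\{2,p\}}\qquad\text{for all }t\ge0.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Without the estimates \eqref{growth} and \eqref{rate}, and for $g\in C^{1,\alpha}[m,M]$, this is the main theorem of Wang \cite{W}. Wang and Zuo \cite{WZ} extended it to $g\in C^1$ and to multiply connected domains. Our contribution is the proof, of which the two estimates are by-products.
\end{remark}

Let us recall the earlier arguments. Arnol'd \cite{A1,A2} introduced the energy-Casimir method and obtained stability when $g'$ is positive and small. Wolansky and Ghil \cite{WG1} used the Legendre transform to bound the energy-Casimir functional by a \emph{supporting functional} of the stream function. This covers the case where $g'>0$ and $-\Delta-V$ is positive definite. Under \eqref{semi} alone, the second variation of that functional may degenerate. Following \cite{WG2}, Wang \cite{W} therefore inserts a Lagrange multiplier for the total vorticity and minimizes over it. He then shows that the optimal multiplier exists, identifies it at $\bar\omega$, and expands it near $\bar\omega$. Finally he proves that the resulting corrected quadratic form is coercive by means of the first eigenfunction of $-\Delta-V$. The proof in \cite{WZ} is also based on supporting functionals and a coercivity result of this kind. A different hypothesis, namely a pointwise bound on $g'$, is studied in \cite{WWZ}.

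Our observation is that the supporting functional needs no correction: the term discarded in deriving it already makes up for the degeneracy. To state this, we fix some notation for the rest of the paper. Extend $g$ to $\mathbb R$ by its tangent lines at $m$ and $M$. (If $m=M$, then $\bar\omega=0$ and we take $g\equiv0$.) Then $g'$ is uniformly continuous on $\mathbb R$, and $0\le g'\le L$ for some $L>0$. Set
\[
G(t)=\int_0^tg(\tau)\,d\tau,\qquad J(\psi)=\int_D\Big(\frac12|\nabla\psi|^2-G(\psi)\Big)dx .
\]

\begin{lemma}\label{key}
For every $\omega\in\mathcal R_{\bar\omega}$, with $\psi=\mathcal G\omega$,
\begin{equation}\label{keyineq}
E(\bar\omega)-E(\omega)\ge J(\psi)-J(\bar\psi)+\frac1{2L}\|\omega-g(\psi)\|_2^2 .
\end{equation}
\end{lemma}

Semistability makes $J(\psi)-J(\bar\psi)$ nonnegative to second order, and the last term controls $\|\omega-\bar\omega\|_2^2$ near $\bar\omega$. This gives \eqref{growth}.

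\begin{remark}
Without its last term, \eqref{keyineq} is the supporting functional inequality of \cite{WG1}. The last term comes from a classical inequality for convex functions with Lipschitz derivative \cite[Theorem 2.1.5]{N}. Carlen \cite{C} has used such remainders in Young's inequality to transfer stability between dual functional inequalities, and Lemou \cite{L} has obtained quantitative stability of steady states from rearrangement inequalities with remainder. The idea that a zero-mean condition excludes a kernel of one sign is taken from \cite{W}; we implement it by the usual Perron--Frobenius comparison of $\phi$ with $|\phi|$. In part (ii) we use Burton's device \cite{B} of transporting $\bar\omega$ along the perturbed flow.
\end{remark}

Section 2 contains a linear estimate. Lemma \ref{key} is proved in Section 3, and Theorem \ref{main} in Section 4.

\section{Preliminaries}

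We use three standard properties of $\mathcal G$; see \cite{GT}.
\begin{itemize}
\item It is symmetric and compact on $L^2(D)$.
\item It is bounded from $L^p(D)$ to $C(\bar D)$ for every $p\in(1,\infty)$.
\item If $f\in L^2(D)$ is nonnegative and nonzero, then $\mathcal Gf>0$ in $D$.
\end{itemize}

\begin{lemma}\label{linear}
Under the hypotheses of Theorem \ref{main}, there is $\kappa>0$ such that
\[
\|\phi-V\mathcal G\phi\|_2\ge\kappa\|\phi\|_2\qquad\text{for all }\phi\in L^2(D)\text{ with }\int_D\phi\,dx=0.
\]
\end{lemma}

\begin{proof}
Otherwise there are $\phi_n$ of zero mean with $\|\phi_n\|_2=1$ and $\phi_n-V\mathcal G\phi_n\to0$ in $L^2(D)$. As $V\mathcal G$ is compact, a subsequence of $\phi_n$ converges in $L^2(D)$. Its limit $\phi$ is nonzero, has zero mean, and satisfies $\phi=V\mathcal G\phi$. In particular $V\ge0$ does not vanish identically.

Since $\phi$ takes both signs, $|\phi|+\phi$ and $|\phi|-\phi$ are nonnegative and nonzero. Applying $\mathcal G$ to them gives $|\mathcal G\phi|<\mathcal G|\phi|$ in $D$. Hence
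\[
\int_D|\phi|\,\mathcal G|\phi|\,dx=\int_DV\,|\mathcal G\phi|\,\mathcal G|\phi|\,dx<\int_DV(\mathcal G|\phi|)^2dx,
\]
which contradicts \eqref{semi} for the function $|\phi|$.
\end{proof}

\section{Proof of Lemma \ref{key}}

\begin{proof}[Proof of Lemma \ref{key}]
Since $0\le g'\le L$, for all $s,t\in\mathbb R$ (in either order) we have
\begin{equation}\label{convex}
\begin{split}
G(t)-G(s)-g(s)(t-s)&=\int_s^t\big(g(\tau)-g(s)\big)\,d\tau\\
&\ge\int_s^t\big(g(\tau)-g(s)\big)\frac{g'(\tau)}{L}\,d\tau=\frac{(g(t)-g(s))^2}{2L}.
\end{split}
\end{equation}
Define the continuous function $F(a)=\max_{m\le t\le M}\big(at-G(t)\big)$. If $a=g(s)$ with $s\in[m,M]$, then by \eqref{convex} the maximum is attained at $t=s$. Thus $F(a)=as-G(s)$, and \eqref{convex} becomes
\begin{equation}\label{young}
\frac{(a-g(t))^2}{2L}\le F(a)+G(t)-at\qquad\text{for }a\in g([m,M]),\ t\in\mathbb R.
\end{equation}
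As $\omega$ is a rearrangement of $\bar\omega=g(\bar\psi)$, it takes values in $g([m,M])$ almost everywhere, and
\[
\int_DF(\omega)\,dx=\int_DF(\bar\omega)\,dx=\int_D\big(\bar\omega\bar\psi-G(\bar\psi)\big)dx=E(\bar\omega)+J(\bar\psi).
\]
On the other hand, $\int_D(\omega\psi-G(\psi))\,dx=E(\omega)+J(\psi)$. Taking $a=\omega(x)$, $t=\psi(x)$ in \eqref{young} and integrating over $D$, we obtain \eqref{keyineq}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of (i)]
Let $\omega\in\mathcal R_{\bar\omega}$, and put $\psi=\mathcal G\omega$, $\phi=\omega-\bar\omega$ and $u=\mathcal G\phi=\psi-\bar\psi$. Below, $o(1)$ denotes quantities that tend to zero, uniformly in $x$ and $\omega$, as $\|\phi\|_2\to0$. Since $\|u\|_\infty\le C\|\phi\|_2$ and $g'$ is uniformly continuous, Taylor's formula gives
\[
g(\psi)=\bar\omega+Vu+o(1)\|\phi\|_2,\qquad
G(\psi)=G(\bar\psi)+\bar\omega u+\tfrac12Vu^2+o(1)\|\phi\|_2^2 .
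\]
As $\phi$ has zero mean, the first expansion and Lemma \ref{linear} yield
\[
\|\omega-g(\psi)\|_2=\|\phi-Vu\|_2+o(1)\|\phi\|_2\ge(\kappa+o(1))\|\phi\|_2 .
\]
The second expansion, the identity $E(\omega)-E(\bar\omega)=\int_D(\bar\omega u+\frac12\phi u)\,dx$ and \eqref{semi} yield
\[
J(\psi)-J(\bar\psi)=\frac12\int_D(\phi u-Vu^2)\,dx+o(1)\|\phi\|_2^2\ge o(1)\|\phi\|_2^2 .
\]
By Lemma \ref{key}, therefore,
\[
E(\bar\omega)-E(\omega)\ge\Big(\frac{\kappa^2}{2L}+o(1)\Big)\|\phi\|_2^2 .
\]
This proves \eqref{growth} with $c=\kappa^2/(4L)$ and $r$ small. Since $\|\phi\|_2^2\le2\|\bar\omega\|_\infty\|\phi\|_1$, it follows that $\bar\omega$ is an isolated local maximizer.
\end{proof}

At this point Burton's criterion would give nonlinear stability, as it does in \cite{W}. The following direct argument also gives the rate.

\begin{proof}[Proof of (ii)]
Assume $\delta\le1$, write $\omega(t)=\omega_0\circ Y_t$, and set $w_t=\bar\omega\circ Y_t$. Then $w_t\in\mathcal R_{\bar\omega}$, $w_0=\bar\omega$, and $\|\omega(t)-w_t\|_p=\delta$. Since $\bar\omega=g(\bar\psi)$ is bounded and continuous, $t\mapsto w_t$ is continuous into $L^2(D)$ by dominated convergence.

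The functions $\bar\omega,\omega_0,w_t,\omega(t)$ all have $L^p$ norm at most $\|\bar\omega\|_p+1$. On this ball $E$ is Lipschitz for the $L^p$ norm, because $E(f)-E(h)=\frac12\int_D(f-h)\,\mathcal G(f+h)\,dx$. Conservation of energy thus gives
\[
E(\bar\omega)-E(w_t)=\big[E(\bar\omega)-E(\omega_0)\big]+\big[E(\omega(t))-E(w_t)\big]\le C_1\delta,
\]
with $C_1$ independent of $t$ and $\omega_0$. Choose $\delta_0\in(0,1]$ with $C_1\delta_0<cr^2$, and let $\delta\le\delta_0$. By \eqref{growth}, the continuous function $\|w_t-\bar\omega\|_2$, which vanishes at $t=0$, never takes the value $r$. Hence it stays below $r$, and \eqref{growth} gives
\[
\|w_t-\bar\omega\|_2^2\le C_1\delta/c\qquad\text{for all }t\ge0.
\]
Using H\"older's inequality if $p\le2$, and the bound $|w_t-\bar\omega|\le2\|\bar\omega\|_\infty$ if $p>2$, we get $\|w_t-\bar\omega\|_p\le C\delta^{1/\max\{2,p\}}$. Together with $\|\omega(t)-w_t\|_p=\delta$, this proves \eqref{rate}.
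\end{proof}

\end{document}
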